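\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\ti}{\tilde}
\newcommand{\ov}{\overline}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\dem}{\bf Proof:}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The mean field equation on doubly connected domains]{On the number of solutions of the mean field equation\\ on doubly connected domains}
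\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean field equation of point vortex theory
$$-\Delta u=\la\frac{e^u}{\int_\Om e^u\,dx}\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,$$
where $\Om$ is any smooth domain conformally equivalent to $\{e^{-L}<|w|<1\}$. For large $\la$ the solution is unique, unless $\la$ lies within $C\la^2e^{-L\la/8\pi}$ of $8\pi\N$. For almost every such domain and all large $\la$, there is exactly one solution if $\la\notin8\pi\N$ and none if $\la\in8\pi\N$. On the same domains we count the solutions of the Gelfand problem $-\Delta u=\e e^u$ with mass above a fixed threshold: their number is $\frac2L(\log\frac1\e+2\log\log\frac1\e)+O(1)$ as $\e\to0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Onsager's statistical theory of point vortices \cite{o} describes the large coherent structures of a planar flow through an elliptic problem for the stream function. If the vortex intensities are distributed according to a probability measure $\mathcal P$ on $[-1,1]$, the problem obtained in \cite{clmp,ss} is
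\begin{equation}\label{general}
-\Delta u=\la\int_{[-1,1]}\frac{\sigma e^{\sigma u}}{\int_\Om e^{\sigma u}dx}\,d\mathcal P(\sigma)\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\end{equation}
where $\Om\subset\mathbb R^2$ is a smooth bounded domain and $\la>0$.

\medskip\noindent Identical vortices lead to the mean field equation
\begin{equation}\label{mf}
-\Delta u=\la\frac{e^u}{\int_\Om e^udx}\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om.
\end{equation}
Its solutions are the solutions of the Gelfand problem
\begin{equation}\label{gel}
-\Delta u=\e e^u\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\end{equation}
with $\e>0$ and \emph{mass} $\e\int_\Om e^u=\la$. For $\la\le8\pi$, problem \eqref{mf} has at most one solution. This is due to Suzuki \cite{s} and Chang, Chen and Lin \cite{ccl} on simply connected domains, and to Bartolucci and Lin \cite{bl} in general. The proofs use Bol's isoperimetric inequality, which gives no information above $8\pi$.

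\medskip\noindent For $\la>8\pi$ most of the theory concerns existence. On a simply connected domain there is no solution when $\la$ is large \cite{b}. On a domain with $g\ge1$ holes, Chen and Lin \cite{cl} showed that the Leray--Schauder degree of \eqref{mf} is $\binom{N+g-1}{N}$ for $8\pi N<\la<8\pi(N+1)$. Hence a solution exists for every $\la\notin8\pi\N$. On domains with small holes, concentrating solutions were built by Ould-Ahmedou and Pistoia \cite{op}, and by Esposito, Figueroa and Pistoia \cite{efp} for \eqref{general} with two intensities. Both constructions exclude the resonant values unless some symmetry is present.

\medskip\noindent Problem \eqref{gel} on a multiply connected domain has solutions with any prescribed number of bubbles when $\e$ is small \cite{dkm}; see also \cite{egp}. Near a nondegenerate configuration of a fixed number of points, such solutions are locally unique \cite{bjly}. The work closest to ours is that of Kowalczyk, Pistoia and Vaira \cite{kpv}. On a doubly connected domain, and along a sequence $\e_n\to0$, they constructed solutions with diverging mass that concentrate on a closed curve. None of these results bounds the total number of solutions of large mass.

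\medskip\noindent It is natural to ask how many solutions there really are. We answer this question for domains with one hole, which is the case where the degree is always $1$. The hole may have any size and any shape. Let $\A=\{e^{-L}<|w|<1\}$, and let $E_L$ be the Fr\'echet space of functions that are holomorphic in $\A$ and smooth on $\ov\A$. Let $U_L\subset E_L$ be the open set of embeddings of $\ov\A$ that send the unit circle to the outer boundary of the image. Every smooth bounded doubly connected domain is $f(\A)$ for a unique $L>0$ and some $f\in U_L$. Our main result is the following.

\begin{theorem}\label{main}
Let $\Om=f(\A)$ with $f\in U_L$. There exist $\la_0,C>0$ such that \eqref{mf} has exactly one solution whenever
$$\la\ge\la_0\qquad\text{and}\qquad\dist(\la,8\pi\N)\ge C\la^2e^{-L\la/8\pi}.$$
\end{theorem}

\noindent Some windows around $8\pi\N$ must be excluded. Indeed, a round annulus has a radial solution for every $\la$, and also nonradial solutions whose masses accumulate at each $8\pi N$ \cite{clmp,ns2}. This behaviour turns out to be exceptional. Let $X_1,X_2,\dots$ be independent and uniformly distributed in the unit disc, and put
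\begin{equation}\label{probe}
P(w)=\sum_{n\ge1}X_ne^{-\sqrt n}w^n\in E_L.
\end{equation}
A property holds for \emph{almost every} $f\in U_L$ if, for each $f_0\in E_L$, the probability that $f_0+P$ belongs to $U_L$ and fails the property is zero. This is prevalence in the sense of Hunt, Sauer and Yorke \cite{hsy}. In particular, the property then holds on a dense set.

\begin{theorem}\label{generic}
Let $L>0$. For almost every $f\in U_L$ there exists $N_0$ such that, for $\la\ge8\pi N_0$, problem \eqref{mf} in $f(\A)$ has exactly one solution if $\la\notin8\pi\N$, and no solution if $\la\in8\pi\N$.
\end{theorem}

\noindent On these domains the solutions of large mass form one curve over each interval $(8\pi N,8\pi(N+1))$. We show that $\e$ has exactly one turning point on each curve.

\begin{theorem}\label{count}
Let $L>0$. For almost every $f\in U_L$ there exist $N_0$, $C$ and numbers $\e_N$, with $C^{-1}\le\e_NN^{-2}e^{NL}\le C$, such that the following holds for $N\ge N_0$. The number of solutions of \eqref{gel} in $f(\A)$ with mass in $[8\pi N,8\pi(N+1))$ is
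$$2\ \text{ if }0<\e<\e_N,\qquad 1\ \text{ if }\e=\e_N,\qquad 0\ \text{ if }\e>\e_N.$$
Consequently, the number of solutions with mass at least $8\pi N_0$ is
$$\frac2L\Big(\log\frac1\e+2\log\log\frac1\e\Big)+O(1)\qquad\text{as }\e\to0.$$
\end{theorem}

\noindent To our knowledge, these are the first uniqueness and exact multiplicity results for \eqref{mf} and \eqref{gel} that cover an unbounded range of masses on a multiply connected domain without symmetry. They concern one intensity and one hole, and they say nothing about masses below the stated thresholds.

\medskip\noindent Let us outline the proof, which treats an arbitrary solution and uses no ansatz. Liouville's formula attaches to $u$ a linear equation $Z''=qZ$ with unitary monodromy. This classical correspondence has been used for blow-up analysis in \cite{ns1} and for nonexistence on tori in \cite{zl}. In Section \ref{sec2} we show that $q$ is almost constant when $\la$ is large, and we rewrite the boundary conditions through the Dirichlet problem for $Z''=qZ$ on segments that cross the domain. The advantage is that the corresponding linear problem has no resonances. They are all carried by one complex number $b$, which measures the angle between the values of $Z$ on the two boundary curves. In Section \ref{sec3} we show that $b$ determines $u$ and solves the exact equation \eqref{red}, and Theorem \ref{main} follows. Theorems \ref{generic} and \ref{count} are deduced from the same equation in Sections \ref{sec4} and \ref{sec5}. The linear estimates, stated in Proposition \ref{lin}, are proved in Section \ref{sec6}.

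\section{The representation of the solutions}\label{sec2}

\noindent Fix $L$ and a compact set $\K\subset U_L$. Let $u$ solve \eqref{mf} in $\Om=f(\A)$, with $f\in\K$, and set
$$\al=\frac\la{8\pi},\qquad\mu=\frac\al2,\qquad 8c^2=\e=\frac\la{\int_\Om e^u},\qquad\Ga=\al e^{-\al L/2},$$
where $c>0$. Throughout, $\al$ is large and all constants depend only on $\K$. We write $X\asymp Y$ if $C^{-1}Y\le X\le CY$.

Let $\zeta=t+i\theta$ and $F(\zeta)=f(e^\zeta)$. We regard $u$ as a function on the cylinder $\Sigma=[-L,0]\times\mathbb R/2\pi\mathbb Z$, where
$$-\Delta u=h:=8c^2|F'|^2e^u.$$
Put $\vr(t)=\min\{|t|,t+L\}$. The subscripts $+$ and $-$ refer to the circles $t=0$ and $t=-L$. We denote by $\av(\cdot)$ the mean in $\theta$, and by $\|\cdot\|_2$, $\|\cdot\|_\infty$ the norms on $[0,2\pi]$. On $\partial\Sigma$ define
$$m=-\frac{u_t}4,\qquad B=\frac{F''}{2F'}.$$
Hopf's lemma and the divergence theorem give
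\begin{equation}\label{mass}
m_+>0>m_-,\qquad\av(m_+-m_-)=\al.
\end{equation}

By Liouville's formula, $c^2|F'|^2e^u=|g'|^2/(1+|g|^2)^2$ for a locally univalent meromorphic function $g$ on the strip $-L<t<0$. The vector $Z=(c/g')^{1/2}(1,g)$ is holomorphic and satisfies
$$\psi:=|Z|^2=\frac{e^{-u/2}}{|F'|},\qquad\det(Z,Z')=c,\qquad Z''=qZ$$
for a holomorphic function $q$. Since $q=\psi_{\zeta\zeta}/\psi$, this function is periodic and smooth up to $\partial\Sigma$. Hence $Z$ is smooth up to the boundary and $Z(\zeta+2\pi i)=MZ(\zeta)$ with $\det M=1$. As $|MZ|\equiv|Z|$, we have $M\in SU(2)$.

\begin{lemma}\label{apriori}
There holds
\begin{equation}\label{q}
|q-\mu^2|\le C\al\qquad\text{in }\Sigma.
\end{equation}
\end{lemma}

\begin{proof}[\dem]
We use the moving plane method \cite{gnn} after an inversion in an exterior tangent disc, as in \cite{dln}. It gives $r>0$ with the following property: for every $x\in\Om$ with $\dist(x,\partial\Om)<r$, there is a disc of radius $r$ in $\Om$ on which $u\ge u(x)$. The number $r$ depends only on the geometry of $\partial\Om$, because the nonlinearity is positive and the weight created by the inversion decreases towards the boundary.

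On this disc $v=u-u(x)\ge0$ satisfies $-\Delta v>\e e^{u(x)}v$. Testing with the first Dirichlet eigenfunction gives $\e e^{u(x)}\le C$. Thus $h\le C$ in a fixed collar of $\partial\Sigma$.

The function $\av(u)$ is concave in $t$, so $0\le\av(u)\le4\al\vr$ by \eqref{mass}. Elliptic estimates give $\|u\|_{C^{1,1/2}}\le C\al$ in a smaller collar. There $|\nabla h|\le C\al$, so Schauder estimates give $\|m_\pm\|_{C^{1,1/2}}\le C\al$.

Let $p=\psi_\zeta/\psi$. Then $q=p^2+p_\zeta$ and $p_{\bar\zeta}=h/8$, while $p=m-B$ on $\partial\Sigma$. Since $\partial_\zeta=\partial_{\bar\zeta}-i\partial_\theta$,
$$q=(m-B)^2-i(m-B)_\theta+h/8\qquad\text{on }\partial\Sigma.$$
It follows that $\|\im q\|_{C^{1/2}(\partial\Sigma)}\le C\al$ and that $\re q=m^2+O(\al)$ on $\partial\Sigma$. The first bound gives $|q'|\le C\al\vr^{-1/2}$, so the oscillation of $q$ is $O(\al)$. Hence there is $\nu\ge0$ with $q=\nu^2+O(\al)$ and $m_\pm^2=\nu^2+O(\al)$. By \eqref{mass} we first get $\nu=\mu+O(\sqrt\al)$. Then $|m_\pm|=\nu+O(1)$, and \eqref{mass} gives $\nu=\mu+O(1)$.
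\end{proof}

\noindent For each $\theta$, let $z_\pm(t)=z_\pm(t,\theta)$ solve $z''=q(t+i\theta)z$ on $[-L,0]$ with
$$z_+(0)=z_-(-L)=1,\qquad z_+(-L)=z_-(0)=0.$$
They exist and are unique because $\re q>0$. Their Wronskian is
$$\omega(\theta):=z_+'z_--z_+z_-'=z_+'(-L)=-z_-'(0).$$

\begin{lemma}\label{ode}
If \eqref{q} holds, then $|\omega|\asymp\Ga$ and
\begin{equation}\label{z}
\frac{z_+'}{z_+}=\mu\coth\mu(t+L)+O(1),\qquad z_+=\frac{\sinh\mu(t+L)}{\sinh\mu L}\,e^{O(|t|)}.
\end{equation}
The function $z_-(-L-t)$ satisfies the same estimates as $z_+(t)$.
\end{lemma}

\begin{proof}[\dem]
We have $\re(z_+'\ov{z_+})=\int_{-L}^t(|z_+'|^2+\re q\,|z_+|^2)>0$. So $r=z_+'/z_+$ has positive real part. Let $r_0=\mu\coth\mu(t+L)$. The difference $v=r-r_0$ tends to $0$ as $t\to-L$ and solves $v'=q-\mu^2-(r+r_0)v$. Hence $|v|'\le C\al-\mu|v|$, and $|v|\le C$. The other statements follow by integration and by symmetry.
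\end{proof}

\noindent Fix a branch of $(F')^{1/2}$ on the strip; it changes sign under $\zeta\mapsto\zeta+2\pi i$. Set $Y=(F')^{1/2}Z$. Then $|Y|^2=e^{-u/2}$, so $Y_+$ and $Y_-$ are unit vectors, and the monodromy of $Y$ is $-M\in SU(2)$. With $\langle X,W\rangle=X_1\ov{W_1}+X_2\ov{W_2}$, we introduce the $2\pi$-periodic functions
$$\be=\langle Y_-,Y_+\rangle,\qquad D=\det(Y_+,Y_-),\qquad\ga=-\frac{\omega}{(F_+')^{1/2}(F_-')^{1/2}}.$$
They satisfy $|\be|^2+|D|^2=1$ and $|\ga|\asymp\Ga$. On each segment $\theta=\text{const}$ we have
\begin{equation}\label{rep}
Z=z_+Z_++z_-Z_-,\qquad\text{and therefore}\qquad|Y|\le Ce^{-\al\vr/2}.
\end{equation}
By \eqref{rep}, the functions $F$, $q$ and $\be$ determine $|Z|$, and hence $u$.

\begin{lemma}\label{ident}
The following identities hold:
\begin{gather}
c=\ga D,\qquad c^2=|\ga|^2(1-|\be|^2),\label{c}\\
m_+=B_++z_+'(0)+\ga F_+'\be,\qquad m_-=B_-+z_-'(-L)-\ga F_-'\bar\be,\label{m}\\
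\be_\theta=-i(m_+-m_-)\be-i(1-|\be|^2)\big(\ov{F_+'\ga}+F_-'\ga\big).\label{beta}
\end{gather}
Moreover, if $\varphi_\pm(\theta)=\int_0^\theta m_\pm$, then for $0\le\theta\le2\pi$
\begin{equation}\label{transport}
Y_\pm(\theta)=e^{i\varphi_\pm}Y_\pm(0)+O(c),\qquad\frac{\ga(0)}{\ga(\theta)}=\frac{D(\theta)}{D(0)}=e^{i(\varphi_++\varphi_-)}+O(\Ga).
\end{equation}
\end{lemma}

\begin{proof}[\dem]
By \eqref{rep}, $Z'=z_+'(0)Z_+-\omega Z_-$ at $t=0$, and $Z'=\omega Z_++z_-'(-L)Z_-$ at $t=-L$. Inserting the first formula in $\det(Z,Z')=c$ gives \eqref{c}. Inserting both in $\langle Z',Z\rangle/|Z|^2=m-B$ gives \eqref{m}.

Let $X^\perp=(-\ov{X_2},\ov{X_1})$. If $|X|=1$, every vector $W$ equals $\langle W,X\rangle X+\det(X,W)X^\perp$. On the boundary $\langle Y',Y\rangle=m$ and $\det(Y,Y')=cF'$. Thus
$$(Y_\pm)_\theta=im_\pm Y_\pm+icF_\pm'Y_\pm^\perp,\qquad Y_-=\be Y_++DY_+^\perp,\qquad Y_-^\perp=\bar\be Y_+^\perp-\bar DY_+.$$
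Differentiating $\be$ and $D$, we obtain
$$\be_\theta=-i(m_+-m_-)\be-ic\big(\ov{F_+'}D+F_-'\bar D\big),\qquad D_\theta=i(m_++m_-)D+O(c).$$
Since $cD=(1-|\be|^2)\bar\ga$, this proves \eqref{beta}. Integrating the equations for $Y_\pm$ and $D$, and using $c/|D(0)|=|\ga(0)|$, gives \eqref{transport}.
\end{proof}

\section{The reduced problem and proof of the main result}\label{sec3}

\noindent Since $c>0$, the number $b:=\be(0)$ lies in the open unit disc. Set
$$s=\frac1{1-|b|^2},\qquad a=|e^{2\pi i\al}-1|,\qquad R=|\ga(0)|^2\int_0^{2\pi}e^{i(\varphi_+-\varphi_-)}\Big(\frac{\ov{F_+'}}{\ga}+\frac{F_-'}{\bar\ga}\Big)d\theta,$$
and note that $|R|\le C\Ga$. We multiply \eqref{beta} by $e^{i(\varphi_+-\varphi_-)}$ and integrate over a period. By \eqref{mass}, \eqref{c} and the periodicity of $\be$, every solution satisfies the \emph{reduced equation}
\begin{equation}\label{red}
(e^{2\pi i\al}-1)\,\frac b{1-|b|^2}=-iR.
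\end{equation}
In particular,
\begin{equation}\label{modulus}
a|b|s=|R|,\qquad c^2=|\ga(0)|^2/s.
\end{equation}

We have to control how $R$ depends on the solution. Let $d=\sum d_ne^{n\zeta}$ be holomorphic in the cylinder and continuous on $\Sigma$. Put $\hat d_n=d_n$ for $n\ge0$ and $\hat d_n=d_ne^{|n|L}$ for $n<0$, and define
$$\|d\|^2=\sum_{n\in\mathbb Z}\frac{|\hat d_n|^2}{(\al+|n|)^2}.$$
Since $|d_ne^{nt}|\le|\hat d_n|e^{-|n|\vr}$, we have
\begin{equation}\label{dbound}
\|d(t+i\,\cdot)\|_2\le C(\al+\vr^{-1})\|d\|,\qquad|d(t+i\theta)|\le C(\al\vr^{-1/2}+\vr^{-3/2})\|d\|.
\end{equation}
Let $q,\ti q$ be two holomorphic functions satisfying \eqref{q} with the same $\al$, and let $z_\pm,\ti z_\pm$ be the associated solutions. Define
$$\T_\pm d=\int_{-L}^0d\,z_\pm\ti z_\pm\,dt,\qquad\T_0d=\int_{-L}^0d\,z_+\ti z_-\,dt,$$
which are functions of $\theta$. For any quantity $X$ we write $\de X=X-\ti X$. Integration by parts gives
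\begin{equation}\label{weyl}
\de z_+'(0)=\T_+\de q,\qquad\de z_-'(-L)=-\T_-\de q,\qquad\de\omega=-\T_0\de q.
\end{equation}
The following estimates are proved in Section \ref{sec6}.

\begin{proposition}\label{lin}
For large $\al$ we have $\|\T_\pm d\|_2\le C\|d\|$ and
\begin{gather}
\|d\|\le C\big(\|\im\T_+d\|_2+\|\im\T_-d\|_2+|\av(\T_+d+\T_-d)|\big),\label{inv}\\
\|\T_\pm1-\al^{-1}\|_\infty\le C\al^{-2},\qquad\|\T_0d\|_\infty\le C\Ga\|d\|,\label{t0}\\
|\de z_+|\le C\al^3e^{-\mu|t|}(t+L)|t|^{1/2}\|\de q\|,\qquad|\de z_-|\le C\al^3e^{-\mu(t+L)}|t|(t+L)^{1/2}\|\de q\|.\label{dz}
\end{gather}
\end{proposition}

\begin{lemma}\label{lip}
Let $u,\ti u$ be solutions corresponding to $(f,\al)$ and $(\ti f,\ti\al)$, with $f,\ti f\in\K$ and $|\de\al|\le1$. Set $\kappa=|\de\al|+\|\de f\|_{C^2}$. Then
\begin{equation}\label{lip1}
\|\de q\|+\|\de m_\pm\|_2+\Ga^{-1}\big(\|\de\ga\|_\infty+|\de R|\big)\le C(\kappa+\Ga|\de b|),\qquad\|\de\be\|_\infty\le C(\kappa+|\de b|).
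\end{equation}
If $f=\ti f$, then also
\begin{equation}\label{lip2}
\|\de q-\mu\,\de\al\|\le C\big(\al^{-1}|\de\al|+\Ga|\de b|\big).
\end{equation}
\end{lemma}

\begin{proof}[\dem]
By \eqref{m} and \eqref{weyl},
\begin{equation}\label{dm}
\de m_\pm=\pm\T_\pm\de q+E_\pm,\qquad\|E_\pm\|_\infty\le C\big(\|\de f\|_{C^2}+\|\de\ga\|_\infty+\Ga\|\de\be\|_\infty\big).
\end{equation}
The functions $\de m_\pm$ are real and $\av(\de m_+-\de m_-)=\de\al$. So Proposition \ref{lin} gives
$$\|\de q\|+\|\de m_\pm\|_2\le C\big(\kappa+\|\de\ga\|_\infty+\Ga\|\de\be\|_\infty\big),\qquad\|\de\ga\|_\infty\le C\Ga(\|\de q\|+\kappa).$$
In \eqref{beta} the coefficient $m_+-m_-$ is real, so the large linear term does not affect $|\de\be|$. Gronwall's lemma gives
$$\|\de\be\|_\infty\le C\big(|\de b|+\|\de m_+\|_2+\|\de m_-\|_2+\|\de\ga\|_\infty+\Ga\kappa\big).$$
Since $\Ga$ is small, these three inequalities yield the bounds for $q$, $m_\pm$, $\ga$ and $\be$ in \eqref{lip1}. The bound for $R$ follows from its definition and from $|\ga|\asymp\Ga$.

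If $f=\ti f$, then $\|E_\pm\|_\infty\le C\Ga(|\de\al|+|\de b|)$. Moreover $\T_\pm(\mu\,\de\al)=\frac12\de\al+O(|\de\al|/\al)$ by \eqref{t0}. Applying \eqref{inv} to $\de q-\mu\,\de\al$ gives \eqref{lip2}.
\end{proof}

\noindent We shall also use the inequality
\begin{equation}\label{expand}
|sb-\ti s\ti b|\ge\tfrac12s\,|b-\ti b|.
\end{equation}
It follows from
$$\re\big[(sb-\ti s\ti b)\ov{(b-\ti b)}\big]=\tfrac12(s+\ti s)|b-\ti b|^2+\tfrac12(s-\ti s)(|b|^2-|\ti b|^2),$$
since the last term is nonnegative.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Take $\K=\{f\}$, and let $u\ne\ti u$ be two solutions with the same large $\al$. If $b=\ti b$, then \eqref{lip1} gives $q=\ti q$ and $\be=\ti\be$, so $u=\ti u$ by \eqref{rep}. Hence $b\ne\ti b$. By \eqref{red}, \eqref{expand} and \eqref{lip1},
$$\tfrac12as\,|\de b|\le|\de R|\le C\Ga^2|\de b|.$$
Thus a solution can fail to be unique only if
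\begin{equation}\label{two}
as\le C\Ga^2.
\end{equation}
Since $s\ge1$ and $a\ge4\dist(\al,\N)$, uniqueness holds outside the stated windows. Existence for $\la\notin8\pi\N$ is the result of Chen and Lin \cite{cl} recalled in the introduction.
\end{proof}

\section{The resonant values}\label{sec4}

\noindent Set $\eta=e^{-2\sqrt\al}$. This quantity is smaller than any power of $1/\al$, but larger than any positive power of $\Ga$. We show that, on almost every domain, $a$ and $R/\Ga$ cannot both be that small.

\begin{proposition}\label{good}
For almost every $f\in U_L$, every solution with sufficiently large $\al$ satisfies
\begin{equation}\label{G}
a+|R|/\Ga>\eta.
\end{equation}
\end{proposition}

\noindent Call a solution \emph{$N$-degenerate} if $|\al-N|\le\frac12$ and \eqref{G} fails. In that case $|\al-N|\le\eta$. Define
$$G_\pm=e^{\pm2i\varphi_\pm},\qquad A_+=\int_0^{2\pi}\ov{F_+'}\,G_+\,d\theta,\qquad A_-=\int_0^{2\pi}F_-'G_-\,d\theta,\qquad\Lambda=\frac{\ga(0)}{\ov{\ga(0)}}.$$
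Let $\hat G_\pm(n)$ be the Fourier coefficients of $G_\pm$ on $[0,2\pi]$.

\begin{lemma}\label{fourier}
There is $J=J(\K)$ such that, for large $N$, every $N$-degenerate solution satisfies:
\begin{itemize}
\item[(i)] $|A_++\Lambda A_-|\le C\eta$;
\item[(ii)] $|\hat G_\pm(n)|\le C\eta$ for all $n\le N/2$;
\item[(iii)] $|\hat G_+(n)|\ge1/J$ for some $n$ with $|n-N|\le J$.
\end{itemize}
\end{lemma}

\begin{proof}[\dem]
Inserting \eqref{transport} in the definition of $R$ gives $R/\ov{\ga(0)}=A_++\Lambda A_-+O(\Ga)$. This proves (i).

For (ii), let $\Phi_\pm=\varphi_\pm(2\pi)$. The periodicity of $D$ and \eqref{transport} give $e^{i(\Phi_++\Phi_-)}=1+O(\Ga)$. Also $e^{i(\Phi_+-\Phi_-)}=e^{2\pi i\al}=1+O(\eta)$. Hence $e^{2i\Phi_\pm}=1+O(\eta)$.

Consider the holomorphic function $y(\zeta)=\langle Y(\zeta),Y_+(0)\rangle$. By \eqref{transport}, $y(i\theta)^2=G_++O(c)$, and $Y_+(0)$ is an eigenvector of the unitary monodromy up to an error $O(c)$. Therefore
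$$y(\zeta+2\pi i)=e^{i\Phi_+}y(\zeta)+O(c|Y(\zeta)|).$$
Since $c\le C\Ga\le\eta$, \eqref{rep} gives
$$|y(\zeta)^2|\le Ce^{-\al\vr},\qquad|y(\zeta+2\pi i)^2-y(\zeta)^2|\le C\eta e^{-\al\vr}\qquad(0\le\im\zeta\le2\pi).$$
Apply Cauchy's theorem to $e^{-n\zeta}y^2$ on the rectangle $[-L/2,0]\times[0,2\pi]$. For $n\le N/2$ the two horizontal sides together contribute $O(\eta)$, and the side $t=-L/2$ contributes $O(e^{-NL/4})$. This proves (ii) for $G_+$. For $G_-$ we argue in the same way with $e^{n(\zeta+L)}\langle Y(\zeta),Y_-(0)\rangle^2$ on $[-L,-L/2]\times[0,2\pi]$, and then conjugate.

Finally, $2m_+=N+O(1)$ by \eqref{m} and \eqref{z}. So $e^{-iN\theta}G_+$ has modulus $1$ and bounded derivative, and $|\hat G_+(n)|\le C/|n-N|$. Parseval's identity gives (iii).
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{good}]
Fix $f_0\in E_L$. The values of $f_0+P$ fill a compact subset of $E_L$. Its intersection with $U_L$ is a countable union of compact sets, so it suffices to work on one of them, say $\K$.

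For $|n-N|\le J$, let $\mathcal B_{N,n}$ be the set of $f\in\K$ that admit an $N$-degenerate solution with $|\hat G_+(n)|\ge1/J$. This set is $\sigma$-compact, hence measurable, because solutions obeying a given $L^\infty$ bound form a compact family. We claim that, for large $N$,
\begin{equation}\label{diam}
f,\ \ti f=f-\tau w^n\in\mathcal B_{N,n}\quad\Longrightarrow\quad|\tau|\le Ce^{-2\sqrt N}.
\end{equation}

Let $u,\ti u$ be the corresponding solutions. By \eqref{lip1},
$$\|\de G_\pm\|_\infty+|\de\Lambda|\le C(\eta+N^2|\tau|).$$
Let $g$ be $\ov{\ti F_+'}$ or $\ti F_-'$, and let $G$ be one of $G_\pm$, $\ti G_\pm$, $\de G_\pm$. The functions $g$ are bounded in every $C^k$. Splitting the Fourier series at $N/2$ and using Lemma \ref{fourier}(ii), we get
$$\Big|\int_0^{2\pi}gG\,d\theta\Big|\le C\big(\eta+N^{-3}\|G\|_\infty\big).$$
In particular $|\ti A_-|\le CN^{-3}$. Since $\de F'=n\tau e^{n\zeta}$, it follows that
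$$\de A_+=2\pi n\bar\tau\,\hat G_+(n)+O(\eta+|\tau|/N),\qquad\de(\Lambda A_-)=O(\eta+|\tau|/N).$$
By Lemma \ref{fourier}(i), the sum of these two quantities is $O(\eta)$. Since $|\hat G_+(n)|\ge1/J$, we obtain \eqref{diam}.

Now fix all the variables in \eqref{probe} except $X_n$. By \eqref{diam}, the values of $X_n$ for which $f_0+P\in\mathcal B_{N,n}$ form a set of diameter at most $Ce^{-\sqrt N}$. By Fubini's theorem, $f_0+P\in\mathcal B_{N,n}$ has probability at most $Ce^{-2\sqrt N}$. These bounds are summable over $N$ and $|n-N|\le J$. The Borel--Cantelli lemma and Lemma \ref{fourier}(iii) conclude the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{generic}]
Let $f$ be as in Proposition \ref{good}. By \eqref{modulus} and \eqref{G}, every solution with large $\al$ satisfies
\begin{equation}\label{as}
as\ge\max\{a,|R|\}\ge\eta\Ga/2.
\end{equation}
This excludes $a=0$, so there is no solution when $\la\in8\pi\N$. It also excludes \eqref{two}, because $\Ga/\eta\to0$. Hence there is at most one solution, and one exists for $\la\notin8\pi\N$ by \cite{cl}.
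\end{proof}

\section{The Gelfand problem}\label{sec5}

\noindent Let $f$ be as in Proposition \ref{good} and let $N$ be large. By Theorem \ref{generic}, all the quantities above are functions of $\al\in(N,N+1)$. On this interval $\Ga$ and $\eta$ vary by bounded factors, so in the estimates we freeze them at $\al=N$. A dot denotes $d/d\al$, and $o(1)$ refers to $N\to\infty$. Put
$$x_1=\eta\Ga^{2/3},\qquad x_2=\eta^{-1}\Ga^{2/3},\qquad I=[N+x_1,N+x_2].$$

\begin{lemma}\label{mono}
The function $c$ is continuous on $(N,N+1)$ and tends to $0$ at both ends. It is strictly increasing on $(N,N+x_1]$ and strictly decreasing on $[N+x_2,N+1)$.
\end{lemma}

\begin{proof}[\dem]
As $a\to0$ we have $|R|\ge\eta\Ga/C$ by \eqref{G}. So $s\to\infty$ and $c\to0$ by \eqref{modulus}.

For two values $\al,\ti\al$, equations \eqref{red}, \eqref{expand} and \eqref{lip1} give
$$as|\de b|\le C\big(\Ga+\ti s|\ti b|\big)|\de\al|+C\Ga^2|\de b|.$$
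The last term is absorbed thanks to \eqref{as}, and $\ti s|\ti b|\le C\Ga/\ti a$ is locally bounded. Hence $b$ is locally Lipschitz, and so are $R$, $\ga(0)$ and $c$. Almost everywhere,
\begin{equation}\label{bdot}
|\dot b|\le C\Big(\frac\Ga{as}+\frac{|b|}a\Big),\qquad|\dot R|\le C\Ga(1+\Ga|\dot b|).
\end{equation}

By \eqref{z},
$$\frac1\omega\int_{-L}^0z_+z_-\,dt=\int_{-L}^0\frac{dt}{z_+'/z_+-z_-'/z_-}=\frac L\al+O(\al^{-2}).$$
We use \eqref{lip2} and \eqref{t0} in the last identity of \eqref{weyl}, and let $\ti\al\to\al$. This gives
$$\big(\log|\ga(0)|^2\big)^{\cdot}=-L+O(\al^{-1}+\Ga|\dot b|).$$
Next, \eqref{modulus} gives $s^2-s=|R|^2/a^2$, where $a=2|\sin\pi\al|$. Differentiating,
$$(\log s)^{\cdot}=-2\pi\cot(\pi\al)\frac{|b|^2}{1+|b|^2}+O\Big(\frac{|b||\dot R|}{as}\Big).$$
By \eqref{as} and \eqref{bdot}, both error terms are $o(1)+O(\Ga|b|/(a\eta))$. Moreover,
$$\frac{\Ga|b|}{a\eta}=o\Big(1+\frac{|b|^2}a\Big).$$
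This is clear if $|b|\ge\frac12$. If $|b|\le\frac12$, then $a\ge\eta\Ga/C$ by \eqref{as}, and the left side is at most $\eta|b|^2/a+\Ga^2/(a\eta^3)$. We conclude that
\begin{equation}\label{cdot}
(\log c^2)^{\cdot}=-L+2\pi\cot(\pi\al)\frac{|b|^2}{1+|b|^2}+o\Big(1+\frac{|b|^2}a\Big).
\end{equation}

Let $x=\dist(\al,\N)$, so that $a\asymp x$. If $x\ge x_2$, then $|b|^2/a\le C\Ga^2/x^3\le C\eta^3$, and \eqref{cdot} is negative. If $\al=N+1-x$ with $x\le x_2$, then $\cot\pi\al\le-1/(Ca)$, and \eqref{cdot} is again negative. If $\al=N+x$ with $x\le x_1$, then $\cot\pi\al\ge1/(Ca)$. In this case $|b|\ge C^{-1}\min\{1,\eta\Ga/x\}$ by \eqref{G} and \eqref{modulus}. Hence $|b|^2/a\ge1/(C\eta)$, and \eqref{cdot} is positive.
\end{proof}

\begin{lemma}\label{concave}
The function $\log c$ is strictly concave on $I$.
\end{lemma}

\begin{proof}[\dem]
On $I$ we have $|b|\le C\Ga/x_1=o(1)$. By \eqref{bdot}, $|\dot b|\le C\ell$ with $\ell=\Ga/x_1^2$. Note that $\ell\ge1$ and $\Ga\ell^2=o(1)$. For two values of $\al$ in $I$ at distance at most $2k$, Lemma \ref{lip} therefore gives
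\begin{equation}\label{first}
\|\de q\|+\|\de m_\pm\|_2+\Ga^{-1}\big(\|\de\ga\|_\infty+|\de R|\big)\le Ck,\qquad\|\de\be\|_\infty\le C\ell k.
\end{equation}

Let $\de^2X=X(\al+k)-2X(\al)+X(\al-k)$, with $\al\pm k\in I$. We write \eqref{weyl} for the pairs $(\al+k,\al)$ and $(\al,\al-k)$ and subtract. The result is $\pm\T_\pm\de^2q$, or $-\T_0\de^2q$, plus a remainder. Each remainder is the integral of a first difference of $q$ against a first difference of the kernel.

By \eqref{z}, \eqref{dz} and \eqref{first}, the first difference of $z_\pm\ti z_\pm$ is at most $C\al^3k\vr^{1/2}$, and that of $z_+\ti z_-$ is at most $C\al^4ke^{-\mu L}\vr$. By \eqref{dbound}, the remainders are $O(\al^4k^2)$ in $L^2$ for $\T_\pm$, and $O(\al^4\Ga k^2)$ in $L^\infty$ for $\T_0$. Taking second differences in \eqref{m} and \eqref{beta}, and bounding products of first differences by \eqref{first}, we get
\begin{gather*}
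\de^2m_\pm=\pm\T_\pm\de^2q+E_\pm,\qquad\|E_\pm\|_2\le C\big(\al^4k^2+\|\de^2\ga\|_\infty+\Ga\|\de^2\be\|_\infty\big),\\
\|\de^2\ga\|_\infty\le C\Ga\big(\|\de^2q\|+\al^4k^2\big),\\
\|\de^2\be\|_\infty\le C\big(|\de^2b|+\|\de^2m_+\|_2+\|\de^2m_-\|_2+\|\de^2\ga\|_\infty+\ell k^2\big).
\end{gather*}
Since $\av(\de^2m_+-\de^2m_-)=0$, the argument of Lemma \ref{lip} now gives
\begin{equation}\label{second}
\Ga^{-1}\big(\|\de^2\ga\|_\infty+|\de^2R|\big)\le C\big(\al^4k^2+\Ga|\de^2b|\big).
\end{equation}

By \eqref{red}, $b$ is a fixed smooth function of the small quantity $R/(e^{2\pi i\al}-1)$. Hence
$$|\de^2b|\le C\big(|\de^2R|/x_1+\Ga k^2/x_1^3\big).$$
Together with \eqref{second} this yields $\Ga|\de^2b|\le C\eta^{-3}k^2$. So $R$ and $\ga(0)$ are $C^{1,1}$ on $I$, and almost everywhere
$$|\dot R|\le C\Ga,\qquad|\ddot R|\le C\Ga\eta^{-3},\qquad\big|(\log|\ga(0)|)^{\cdot\cdot}\big|\le C\eta^{-3}.$$

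Finally, $\log s=\Psi(|R|^2/a^2)$, where $\Psi$ is smooth near $0$ and $\Psi'(0)=1$. Write $\al=N+x$, and recall that $|R|\ge\eta\Ga/C$ and $|R|/a=o(1)$ on $I$. Then
$$(\log s)^{\cdot\cdot}=(1+o(1))\frac{3|R|^2}{2\pi^2x^4}+O\Big(\frac{\Ga^2}{x^3}+\frac{\Ga^2}{\eta^3x^2}\Big)\ge\frac{\eta^2\Ga^2}{Cx_2^4}=\frac{\eta^6}{C\Ga^{2/3}}.$$
This is much larger than $\eta^{-3}$. The lemma follows from $\log c^2=2\log|\ga(0)|-\log s$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{count}]
There is no solution of mass $8\pi N$. The solutions of \eqref{gel} with mass in $(8\pi N,8\pi(N+1))$ correspond to the roots of $8c(\al)^2=\e$ in $(N,N+1)$. By Lemmas \ref{mono} and \ref{concave}, $8c^2$ increases strictly from $0$ to a maximum $\e_N$, and then decreases strictly to $0$. This gives the stated numbers of solutions.

By \eqref{modulus}, $c\le C\Ga$ on the whole interval, and $c\asymp\Ga$ at $\al=N+\frac12$. Hence $\e_N\asymp N^2e^{-NL}$. The number of $N\ge N_0$ with $\e_N>\e$ is therefore $L^{-1}(\log\frac1\e+2\log\log\frac1\e)+O(1)$, and $\e_N=\e$ for at most $O(1)$ indices.
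\end{proof}

\section{The linear theory}\label{sec6}

\begin{proof}[\bf Proof of Proposition \ref{lin}]
We compare $\T_\pm$ with the operators associated with the constant potential $\mu^2$:
$$\T_+^0d=\int_{-L}^0d\,K(t)\,dt,\qquad\T_-^0d=\int_{-L}^0d\,K(-L-t)\,dt,\qquad K(t)=\frac{\sinh^2\mu(t+L)}{\sinh^2\mu L}.$$

\begin{claim}\label{cl1}
The operators $\T_\pm^0$ satisfy $\|\T_\pm^0d\|_2\le C\|d\|$ and \eqref{inv}.
\end{claim}

\noindent For $n\ge0$ let
$$\sigma_n=\int_{-L}^0e^{nt}K(t)\,dt,\qquad\sigma_n'=\int_{-L}^0e^{nt}K(-L-t)\,dt.$$
The coefficients of $e^{in\theta}$ and $e^{-in\theta}$ in $\T_+^0d$ are $\sigma_n\hat d_n$ and $\sigma_n'\hat d_{-n}$. In $\T_-^0d$ they are $\sigma_n'\hat d_n$ and $\sigma_n\hat d_{-n}$.

We have $K\le e^{\al t}$ everywhere, and $K\ge(1-e^{-\al L/2})^2e^{\al t}$ on $[-L/2,0]$. Hence
$$\sigma_n=\frac{1+O(e^{-\al L/2})}{\al+n}$$
uniformly in $n$. The ratio $K(-L-t)/K(t)$ is decreasing in $t$, so $\sigma_n'/\sigma_n$ is nonincreasing in $n$. Moreover,
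$$\sigma_1'=e^{-L}\int_{-L}^0e^{-t}K\,dt\le\frac{e^{-L}}{\al-1}.$$
For large $\al$ it follows that $\sigma_n'\le e^{-L/2}\sigma_n$ for all $n\ge1$, while $\sigma_0'=\sigma_0$. This proves the upper bound.

For $n\ge1$, the $n$-th Fourier coefficients of $2i\im\T_+^0d$ and $2i\im\T_-^0d$ are
$$\sigma_n\hat d_n-\sigma_n'\ov{\hat d_{-n}}\qquad\text{and}\qquad\sigma_n'\hat d_n-\sigma_n\ov{\hat d_{-n}}.$$
The sum of their moduli is at least $(1-e^{-L/2})\sigma_n(|\hat d_n|+|\hat d_{-n}|)$. Also $\av(\T_+^0d+\T_-^0d)=2\sigma_0d_0$. Parseval's identity proves the claim.

\begin{claim}\label{cl2}
There holds $\|(\T_\pm-\T_\pm^0)d\|_2\le C\al^{-1}\|d\|$.
\end{claim}

\noindent By \eqref{z},
$$|z_+\ti z_+-K|\le C|t|K\le C|t|e^{-\al|t|}\min\{1,\al(t+L)\}.$$
This bound vanishes at both ends of the interval, which compensates the singularity in \eqref{dbound}. By Minkowski's inequality,
$$\|(\T_+-\T_+^0)d\|_2\le C\|d\|\int_{-L}^0(1+\al|t|)e^{-\al|t|}\,dt\le\frac C\al\|d\|.$$
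The proof for $\T_-$ is symmetric.

\medskip\noindent For large $\al$, Claims \ref{cl1} and \ref{cl2} give the bound on $\T_\pm$ and \eqref{inv}. The kernel estimate in Claim \ref{cl2} also gives $\T_\pm1=\sigma_0+O(\al^{-2})$, which is the first part of \eqref{t0}. For the second part, \eqref{z} gives $|z_+\ti z_-|\le Ce^{-\mu L}\min\{1,\al\vr\}$. So \eqref{dbound} yields $\|\T_0d\|_\infty\le C\al e^{-\mu L}\|d\|$.

It remains to prove \eqref{dz}. The function $\de z_+$ vanishes at both ends and solves $(\partial_t^2-\ti q)\de z_+=z_+\de q$. By Lemma \ref{ode}, the Green function of this problem satisfies
$$\Big|\frac{\ti z_+(t_<)\ti z_-(t_>)}{\ti\omega}\Big|\le C\al(t_<+L)|t_>|e^{-\mu|t-t'|},\qquad t_<=\min\{t,t'\},\quad t_>=\max\{t,t'\}.$$
We also have $|z_+(t')|\le C\al(t'+L)e^{-\mu|t'|}$ and $|\de q|\le C\al\vr^{-3/2}\|\de q\|$. Therefore
$$|\de z_+(t)|\le C\al^3e^{-\mu|t|}\|\de q\|\int_{-L}^0(t_<+L)|t_>|(t'+L)\vr(t')^{-3/2}\,dt'.$$
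Splitting the integral at $t'=t$ shows that it is at most $C(t+L)|t|^{1/2}$. The estimate for $\de z_-$ is symmetric, and the proof is complete.
\end{proof}

\end{document}
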